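# The Frobenius complexity of determinantal rings of arbitrary rank

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(R,\mathfrak m,K)$ be a complete normal local domain of characteristic $p$, and let $E$ be the injective hull of $K$. Let $c_e$ be the number of degree $e$ elements in a minimal homogeneous generating set, over $R$, of the ring $\mathscr F(E)$ of Frobenius operators. Enescu and Yao [EY1] defined the *Frobenius complexity*
$$\operatorname{cx}_F(R)=\log_p\lambda,\qquad \lambda=\limsup_{e\to\infty}c_e^{1/e}.$$
It equals $-\infty$ exactly when $\mathscr F(E)$ is finitely generated.

### Previous results

Consider the ring defined by the $2\times2$ minors of a generic $m\times n$ matrix, with $m>n\ge2$. Enescu and Yao [EY2] proved that $\mathscr F(E)$ is not finitely generated, extending the $3\times 2$ case in [KSSZ]. They also proved that $\operatorname{cx}_F\to m-1$ as $p\to\infty$, that $\lambda$ is the Perron root of an explicit matrix for large $p$, and that $\lambda=\binom{p+m-2}{m-1}$ when $n=2$. Related generating functions are studied in [AM] and [EY3].

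Page [Pa] showed that if the anticanonical algebra is finitely generated, then the limit is at most the dimension of its fiber cone minus one. She proved equality for non-Gorenstein anticanonical level Hibi rings. Miyazaki [Mi] proved equality for all non-Gorenstein Hibi rings.

All these computations concern toric rings. To my knowledge, for non-Gorenstein determinantal rings defined by larger minors, neither the limit nor any value of $\operatorname{cx}_F$ was known.

### New results

Let $R$ be the completion of $K[X]/I_{t+1}(X)$, where $X$ is a generic $m\times n$ matrix and $m>n>t\ge1$. Up to transposition, these are all the non-Gorenstein generic determinantal rings. The case $t=1$ is that of [EY2]. Put
$$r=m-n,\qquad s=m-t,\qquad d=t(m-t),$$
so that $r+1\le s\le d$.

Let $Z$ be a generic $t\times s$ matrix with entries $z_1,\dots,z_d$, and let $S=\mathbb F_p[Z]$. Let $A_1$ be the span of $1$ and all minors of $Z$. For $k\ge0$ let $A_k$ be the span of products of $k$ elements of $A_1$, and put $A_k=0$ for $k<0$. For a subspace $V\subseteq S$ and $q=p^e$, write $V^{[q]}$ for the subspace $\{f^q:f\in V\}$. Products of subspaces mean spans of products. Define
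$$\mathfrak n_e=(z_1^{p^e},\dots,z_d^{p^e}),\qquad W_e(j)=\sum_{a=1}^eA_{rp^a+j}\,S^{[p^a]},\qquad \rho_e(j)=\dim\frac{S}{W_e(j)+\mathfrak n_e},$$
and put $u_e=\rho_e(-d)$. Each $u_e$ is the corank of an explicit finite matrix over $\mathbb F_p$, and $u_0=1$.

**Theorem A.** *Let $R$ be as above.*

1. *For every prime $p$,*
$$\frac{p^d}{(r+1)!}<p^{d-r-1}\binom{p+r}{r+1}\le\lambda\le p^d.$$
*In particular, $\mathscr F(E)$ is never finitely generated, and*
$$\lim_{p\to\infty}\operatorname{cx}_F(R)=t(m-t).$$

2. *There is a constant $C=C(m,n,t)$ such that for all primes $p>C$ and all $h\ge1$,*
$$(1-C/p)\,u_h\le\lambda^h\le u_h.$$
*Hence $\lambda=\lim_h u_h^{1/h}$ for these primes, and $\lambda=u_1+O(p^{d-1})$.*

3. *Suppose $m=n+1$, and write*
$$g(x)=\prod_{i=1}^t\prod_{j=1}^s\frac{x+i+j-2}{i+j-1}=\sum_{k=1}^dg_kx^k.$$
*Then, for every prime $p$,*
$$1-\sum_{e\ge1}c_e\zeta^e=\Big(\sum_{k=1}^d\frac{g_k}{1-p^k\zeta}\Big)^{-1},$$
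*and $\lambda$ is the unique root in $(p^{d-1},p^d)$ of $\sum_k g_k/(x-p^k)=0$.*

The binomial bound in (1) is attained when $t=1$ and $n=2$. When $t\ge2$ and $r\ge2$, I do not obtain a closed formula at fixed $p$. For $p>C$, part (2) determines $\lambda$ to any prescribed accuracy.

The second theorem extends the results of Page and Miyazaki. Let $M$ be a lattice and let $\sigma\subset M_{\mathbb R}^*$ be a pointed, full-dimensional rational cone with primitive ray generators $v_i$. Let $R_\sigma$ be the completion of $K[\sigma^\vee\cap M]$. Put
$$P=\{u\in M_{\mathbb R}:v_i(u)\ge-1\text{ for all }i\}.$$
Let $\delta$ be the largest dimension of a bounded face of $P$. The anticanonical fiber cone has dimension $\delta+1$ (see §6). For a bounded face $F$, let $\Lambda_F\subseteq M$ consist of the lattice vectors parallel to $F$. Say that $F$ *covers* if $F+\Lambda_F$ is the whole affine span of $F$.

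**Theorem B.** *Assume $\delta\ge1$.*

1. *If some bounded face of dimension $\delta$ does not cover, then $\lim_{p\to\infty}\operatorname{cx}_F(R_\sigma)=\delta$.*
2. *Otherwise $\operatorname{cx}_F(R_\sigma)\le\delta-\frac12$ for all but finitely many $p$.*
3. *Case (1) holds if every minimal linear dependence among the $v_i$ has, up to scaling, all nonzero coefficients equal to $\pm1$.*

For a Hibi ring, the $v_i$ are the differences $u(x)-u(y)$ along the edges of a Hasse diagram, and minimal dependences come from cycles. So Theorem B contains Miyazaki's theorem. Case (2) also occurs (§7).

Finally, Enescu and Yao [EY2, §4] ask under what conditions, if any, $\lim_p\operatorname{cx}_F(\mathcal R/p\mathcal R)$ exists, in particular for $\mathcal R=\mathbb Z[[X_1,\dots,X_N]]/I$. The limit can fail to exist.

**Theorem C.** *For every integer $\nu\ge0$ there is a ring $\mathcal R=\mathbb Z[[X_1,\dots,X_N]]/I$ such that, for all primes $p\ge5$, the ring $\mathcal R/p\mathcal R$ is a normal domain and*
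$$\operatorname{cx}_F(\mathcal R/p\mathcal R)=\begin{cases}\nu&\text{if }p\equiv1\pmod3,\\-\infty&\text{if }p\equiv2\pmod 3.\end{cases}$$

## 2. Reduction to the Grassmannian

For a complete normal local domain with canonical module $\omega$, [KSSZ, Theorem 3.3] identifies $\mathscr F(E)$ with $\bigoplus_eT_e$. Here $T_e=\omega^{(1-p^e)}$, and the product is $f*g=fg^{p^a}$ for $f\in T_a$. By [EY1], $c_e$ is the minimal number of generators of the left $R$-module $T_e$ modulo products of elements of smaller degree. By Nakayama's lemma,
$$c_e=\dim_K T_e\Big/\Big(\mathfrak mT_e+\sum_{0<a<e}T_a*T_{e-a}\Big)\qquad(e\ge1).\tag{1}$$
For the completion of a positively graded ring, this can be computed before completing.

Now let $R$ be determinantal, and let $\mathfrak q$ be generated by the $t$-minors of the first $t$ columns of $X$. The anticanonical class is $r[\mathfrak q]$, and the symbolic and ordinary powers of $\mathfrak q$ agree [BV, 7.10, 8.4, 8.8]. Hence the anticanonical algebra is $\bigoplus_k\mathfrak q^{rk}$.

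The entries of the first $t$ columns are algebraically independent in $R$, and $\mathfrak q$ is generated in a single degree. So $\bigoplus_k\mathfrak q^k/\mathfrak m\mathfrak q^k$ is the algebra generated by the maximal minors of a generic $m\times t$ matrix. This is the Plücker ring of the Grassmannian $G=\operatorname{Gr}(t,m)$. Dehomogenizing at one Plücker coordinate identifies its degree $k$ part with $K\otimes A_k$.

Since Frobenius is additive, the products in (1) are spanned by products of elements defined over $\mathbb F_p$. Writing $L_e=A_{r(p^e-1)}$, we obtain
$$c_e=\dim_{\mathbb F_p}L_e\Big/\sum_{0<a<e}L_aL_{e-a}^{[p^a]}.\tag{2}$$
Thus $c_e$ counts minimal generators of the $\mathbb F_p$-algebra $L=\bigoplus_eL_e$ with product $*$.

We use the following standard facts about $G$ over $\mathbb F_p$. The complement of the cell $\operatorname{Spec}S$ is a prime divisor $H$ representing $\mathcal O(1)$. By projective normality, $A_k=H^0(G,\mathcal O(kH))$. Since $\omega_G=\mathcal O(-m)$, the form $dz=dz_1\wedge\dots\wedge dz_d$ has divisor $-mH$. By standard monomial theory, $\dim A_k$ is the number of plane partitions in a $t\times s\times k$ box. MacMahon's formula then gives
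$$\dim A_k=g(k+1)\qquad(k\ge0),\tag{3}$$
where $g$ is the degree $d$ polynomial displayed in Theorem A(3). In particular $c_e=O(p^{ed})$, so $\lambda\le p^d$.

Let $B_e\subset S$ be the span of the monomials with all exponents less than $p^e$. Since each $z_i$ lies in $A_1$,
$$B_e\subseteq A_{d(p^e-1)}.\tag{4}$$

## 3. Proof of Theorem A(1)

**Lemma 1.** *We have $\limsup_e\rho_e(-r)^{1/e}\le\lambda$.*

*Proof.* Fix $h\ge1$ with $p^h\ge d$. By (4), $B_e\subseteq L_{e+h}$. Hence $L_{e+h}$ surjects onto $S/(W_e(-r)+\mathfrak n_e)$.

Choose subspaces $Y_a\subseteq L_a$ of dimension $c_a$ that together generate $L$. Then
$$L_{e+h}=\sum_{a=1}^{e+h}Y_aL_{e+h-a}^{[p^a]}.$$
The terms with $a\le e$ lie in $W_e(-r)$. Therefore
$$\rho_e(-r)\le\sum_{j=1}^hc_{e+j}\dim L_{h-j}.$$
As $h$ is fixed, the lemma follows. ∎

We bound $\rho_e(-r)$ by applying the carry counting of [EY2] to one row of $Z$. Since $s\ge r+1$, we may number the variables so that $z_1,\dots,z_{r+1}$ lie in the same row. Every minor has total degree at most one in these variables, so elements of $A_k$ have degree at most $k$ in them. Consequently every monomial $z^\alpha$ occurring in an element of $L_aS^{[p^a]}$ satisfies
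$$\sum_{i=1}^{r+1}(\alpha_i\bmod p^a)\le r(p^a-1).\tag{5}$$

Consider the monomials $z^\alpha\in B_e$ for which the base $p$ digits of $\alpha_1,\dots,\alpha_{r+1}$ satisfy these conditions:

- the digits in position $0$ have sum at least $r(p-1)+1$;
- the digits in each position $1,\dots,e-1$ have sum at least $r(p-1)$.

These monomials violate (5) for every $1\le a\le e$. They therefore occur in no element of $W_e(-r)+\mathfrak n_e$, and so are linearly independent modulo that space.

Replacing each digit $x$ by $p-1-x$ turns the two conditions into "sum at most $p-2$" and "sum at most $p-1$". The other $d-r-1$ exponents are unrestricted. Hence
$$\rho_e(-r)\ge p^{e(d-r-1)}\binom{p+r-1}{r+1}\binom{p+r}{r+1}^{e-1}.$$
Lemma 1 gives the lower bound for $\lambda$. The upper bound was proved in §2. ∎

## 4. Proof of Theorem A(2)

We show that $\rho_h(d)$ bounds $\lambda^h$ from below and that $u_h=\rho_h(-d)$ bounds it from above. We then compare these two numbers.

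For $q=p^e$, identify $B_e\otimes S$ with $S$ by $b\otimes f\mapsto bf^q$. Under this identification, $\mathfrak n_{e+h}=B_e\otimes\mathfrak n_h$. The first lemma is a degree estimate in the spirit of the gauge bounds in [Bl].

**Lemma 2.** *For $q=p^e$ and $k\in\mathbb Z$,*
$$B_eA_{k-d}^{[q]}\subseteq A_{qk-d}\qquad\text{and}\qquad A_{qk+d}\subseteq B_eA_{k+d}^{[q]}.$$

*Proof.* The first inclusion follows from (4).

For the second, write $f=\sum_\beta z^\beta f_\beta^q$ with $0\le\beta_i<q$, and put $\tau(f)=f_{(q-1,\dots,q-1)}$. The trace of Frobenius $F^e_*\omega_G\to\omega_G$ sends $f\,dz$ to $\tau(f)\,dz$ [BK, §1.3]. By the projection formula, it maps sections of $\omega_G(q(j+m)H)$ to sections of $\omega_G((j+m)H)$. Since $\operatorname{div}(dz)=-mH$ and $qj+m\le q(j+m)$, we get $\tau(A_{qj})\subseteq A_j$.

If $f\in A_{qk+d}$, then $f\prod_i z_i^{q-1-\beta_i}\in A_{q(k+d)}$ by (4). Applying $\tau$ gives $f_\beta\in A_{k+d}$. ∎

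**Lemma 3.** *Let $U=W_e(j)\cap B_e$. Then $W_e(j)=U\otimes S$. In particular, $\rho_e(j)=\dim B_e/U$.*

*Proof.* The space $A_1$ is stable under all Hasse derivatives $\partial^{(\alpha)}$, because such a derivative of a minor is zero or, up to sign, a minor (possibly the empty minor $1$). Each $S^{[p^a]}$ is also stable. By the Leibniz rule, $W_e(j)$ is stable. It is also an $S^{[q]}$-module, where $q=p^e$, so it contains $U\otimes S$.

Conversely, let $f=\sum_\gamma b_\gamma z^{q\gamma}\in W_e(j)$ with $b_\gamma\in B_e$. Choose $\gamma$ maximal in the componentwise order with $b_\gamma\ne0$. By Lucas' theorem, $\partial^{(q\gamma)}f=b_\gamma$, so $b_\gamma\in U$. Subtract $b_\gamma z^{q\gamma}$ and induct on the number of terms. ∎

**Lemma 4.** *For all $e\ge1$, we have $\rho_e(d)\le\lambda^e$.*

*Proof.* Let $U=W_e(d)\cap B_e$. In the sum defining $W_{e+h}(d)$, apply Lemma 3 to the terms with $a\le e$, and the second inclusion of Lemma 2 to the others. This gives
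$$W_{e+h}(d)+\mathfrak n_{e+h}\subseteq U\otimes S+B_e\otimes\big(W_h(d)+\mathfrak n_h\big).$$
Hence $\rho_{e+h}(d)\ge\rho_e(d)\rho_h(d)$. Therefore $\rho_e(d)^k\le\rho_{ke}(d)\le\rho_{ke}(-r)$ for all $k$, and Lemma 1 applies. ∎

**Lemma 5.** *For all $h\ge1$, we have $\lambda\le\max\{u_h^{1/h},\,p^{d-1}\}$.*

*Proof.* In this proof, implied constants may depend on $p$ and $h$, but not on $e$. Put
$$V_e=A_{rp^e-d},\qquad D_e=\sum_{0<a<e}V_aV_{e-a}^{[p^a]}.$$
Since $d\ge r$, we have $D_e\subseteq V_e\subseteq L_e$. Let $\gamma_e=\dim V_e/D_e$. By (2) and (3),
$$c_e\le\gamma_e+O(p^{e(d-1)}).$$

Let $q=p^h$, and let $N$ be a complement of $W_h(-d)\cap B_h$ in $B_h$. By Lemma 3, $\dim N=u_h$. Since $B_h$ is finite-dimensional, there is $k\ge0$ with
$$B_h\subseteq N+\sum_{a=1}^hV_aA_k^{[p^a]}.$$
For $e>h$, put $j=rp^{e-h}-k-d$. Then $A_j\subseteq V_{e-h}$, and $A_kA_j^{[p^{h-a}]}\subseteq V_{e-a}$ for $1\le a\le h$. Using the second inclusion of Lemma 2, we get
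$$A_{q(j-d)+d}\subseteq B_hA_j^{[q]}\subseteq NV_{e-h}^{[q]}+D_e.$$
The index on the left is $rp^e-q(k+2d)+d$. By (3), the left side therefore has codimension $O(p^{e(d-1)})$ in $V_e$.

The first inclusion of Lemma 2 gives $NV_a^{[q]}\subseteq V_{a+h}$, and hence $ND_{e-h}^{[q]}\subseteq D_e$. So the image of $NV_{e-h}^{[q]}$ in $V_e/D_e$ has dimension at most $u_h\gamma_{e-h}$. We conclude that
$$\gamma_e\le u_h\gamma_{e-h}+O(p^{e(d-1)}).$$
Iterating this inequality proves the lemma. ∎

**Lemma 6.** *There is $C_0=C_0(m,n,t)\ge1$ such that for all $p\ge2d$ and $e\ge1$,*
$$u_e\le\rho_e(d)+C_0\sum_{a=1}^ep^{a(d-1)}u_{e-a}.$$

*Proof.* For each $a$, choose elements of $A_{rp^a+d}$ that form a basis modulo $A_{rp^a-d}$. By (3), there are at most $C_0p^{a(d-1)}$ of them, with $C_0$ independent of $p$ and $a$. The space $W_e(d)$ is the sum of $W_e(-d)$ and the spaces $fS^{[p^a]}$, for the chosen elements $f$ with $a\le e$. It suffices to show that each $fS^{[p^a]}$ has dimension at most $u_{e-a}$ modulo $W_e(-d)+\mathfrak n_e$.

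The linear map $x\mapsto fx^{p^a}$ sends $\mathfrak n_{e-a}$ into $\mathfrak n_e$. Since $(d-r)p^a\ge2d$, it sends $A_{rp^b-d}$ into $A_{rp^{a+b}-d}$. Hence it sends $W_{e-a}(-d)$ into $W_e(-d)$. This gives the required bound. ∎

Now take $C=\max\{2d,\,2C_0(r+1)!\}$ and $p>C$. By Theorem A(1),
$$p^{d-1}/\lambda<(r+1)!/p<1/2.$$
So Lemma 5 gives $\lambda^h\le u_h$. Moreover,
$$\theta:=C_0\sum_{a\ge1}(p^{d-1}/\lambda)^a\le C/p<1.$$
We claim that $u_e\le\lambda^e/(1-\theta)$ for all $e$. This holds for $e=0$. Inductively, Lemmas 4 and 6 give
$$u_e\le\lambda^e+\frac{\theta\lambda^e}{1-\theta}=\frac{\lambda^e}{1-\theta}.$$
This proves both inequalities. The remaining assertions follow, using $u_1\le p^d$. ∎

## 5. Proof of Theorem A(3)

Here $r=1$. We show that $L$ is a free associative algebra.

**Leading monomials.** Give $\Pi=\{1,\dots,t\}\times\{1,\dots,s\}$ the product order. Its antichains are the antidiagonals of the square submatrices of $Z$. Choose a term order in which each minor has its antidiagonal as leading monomial. Let $\Gamma_k$ be the set of $\alpha\in\mathbb N^\Pi$ whose sum along every chain is at most $k$.

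We claim that $\Gamma_k$ is the set of leading exponents of $A_k$. Stanley's transfer map [St] sends $\alpha$ to the function $\phi$ defined recursively by
$$\phi(x)=\alpha(x)+\max_{y<x}\phi(y),$$
where an empty maximum is $0$. It is a bijection from $\Gamma_k$ to the order-preserving maps $\Pi\to\{0,\dots,k\}$. These maps are plane partitions, so $|\Gamma_k|=\dim A_k$. Also, $\alpha$ is the sum of the indicator functions of the $k$ antichains
$$\{x:\phi(x)-\alpha(x)<j\le\phi(x)\},\qquad 1\le j\le k.$$
Thus $z^\alpha$ is the leading monomial of a product of at most $k$ minors. Comparing cardinalities proves the claim.

**Unique factorization.** The pairs $(e,\alpha)$ with $\alpha\in\Gamma_{p^e-1}$ form a graded monoid under
$$(a,\alpha)(b,\beta)=(a+b,\ \alpha+p^a\beta).$$
All coordinates of elements of $\Gamma_{p^a-1}$ are less than $p^a$. So a factorization of $(e,\alpha)$ into factors of degrees $a$ and $e-a$ must use the vectors $\alpha\bmod p^a$ and $\lfloor\alpha/p^a\rfloor$. The second vector always lies in $\Gamma_{p^{e-a}-1}$, because its chain sums are integers less than $p^{e-a}$.

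Hence $(e,\alpha)$ has a left factor of degree $a$ exactly when $\alpha\bmod p^a\in\Gamma_{p^a-1}$. In particular, of any two left factors, the shorter is a left factor of the longer. Every element of positive degree therefore has exactly one irreducible left factor, and the complementary factor is determined. By induction, factorization into irreducibles is unique.

For each irreducible $(a,\alpha)$, choose an element of $L_a$ with leading monomial $z^\alpha$. The $*$-words of degree $e$ in these elements have distinct leading exponents, which exhaust $\Gamma_{p^e-1}$. So these words form a basis of $L_e$. Thus $L$ is free on the chosen elements, and $c_e$ of them have degree $e$.

**The generating function.** Freeness and (3) give
$$\Big(1-\sum_{e\ge1}c_e\zeta^e\Big)^{-1}=\sum_{e\ge0}g(p^e)\zeta^e=\sum_{k=1}^d\frac{g_k}{1-p^k\zeta}.$$
The product defining $g$ shows that $g_1,\dots,g_d>0$. Hence $\sum_kg_k/(x-p^k)$ has a root $\lambda_k$ in each interval $(p^k,p^{k+1})$, for $1\le k<d$. Its numerator has degree $d-1$, so there are no other roots. Therefore
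$$1-\sum_{e\ge1}c_e\zeta^e=\frac{\prod_{k=1}^d(1-p^k\zeta)}{\prod_{k=1}^{d-1}(1-\lambda_k\zeta)}.$$
There is no cancellation, so the radius of convergence is $1/\lambda_{d-1}$. Thus $\lambda=\lambda_{d-1}$. ∎

**Examples.** For the $2\times2$ minors of a $3\times2$ matrix, $g=(x^2+x)/2$ and $\lambda=(p^2+p)/2$, in agreement with [EY2].

For the $3\times3$ minors of a $4\times3$ matrix, $g=(x^4+4x^3+5x^2+2x)/12$. When $p=2$, $\lambda\approx15.14$ is the largest root of $x^3-24x^2+150x-240$.

## 6. Proof of Theorem B

For $k\ge1$, the module $\omega^{(-k)}$ of the toric ring has monomial basis $kP\cap M$. By (1), $c_e$ counts the minimal generators $u\in(p^e-1)P\cap M$ that admit no decomposition
$$u=u'+p^au'',\qquad u'\in(p^a-1)P\cap M,\quad u''\in(p^b-1)P\cap M,\tag{6}$$
with $a,b\ge1$ and $a+b=e$.

The recession cone of $P$ is the pointed cone $\sigma^\vee$. The bounded faces of $P$ are the sets on which functionals in $\operatorname{int}\sigma$ attain their minimum. Two facts follow for a bounded face $F$. Every lattice point of $kF$ is a minimal generator. Also, if $u\in(p^e-1)F$ in (6), then $u'\in(p^a-1)F$ and $u''\in(p^b-1)F$.

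From a point of an unbounded face, moving against a recession direction leads to a smaller face. So every $u\in kP$ can be written as
$$u=kw+\eta,\qquad w\text{ in a bounded face},\quad\eta\in\sigma^\vee.\tag{7}$$
Write $\eta$ as a nonnegative combination of fixed lattice generators of $\sigma^\vee$. If $u$ is a minimal generator, all coefficients are less than $1$, so $\eta$ is bounded independently of $k$. Hence $\omega^{(-k)}$ has $O(k^\delta)$ minimal generators, and this order of growth is attained for sufficiently divisible $k$. The anticanonical fiber cone therefore has dimension $\delta+1$, and $\lambda\le p^\delta$.

For each bounded face $F$ of dimension $\delta$, fix a rational point $w_0$ in its relative interior. Put $F_0=F-w_0$, and identify $\Lambda=\Lambda_F$ with $\mathbb Z^\delta$. After excluding finitely many primes, there is $h=h(p)\ge1$ such that $(p^b-1)w_0\in M$ whenever $h\mid b$.

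**Proof of (1).** We count digits, as in [Pa] and [Mi]. Suppose $F$ does not cover. The set $F_0+\Lambda$ is closed, so its image in $\Lambda_{\mathbb R}/\Lambda$ misses an open cube of some side $\varepsilon\in(0,1)$.

Let $h\mid e$, let $x\in\mathbb Z^\delta\cap[0,p^{e-1})^\delta$, and put $u=(p^e-1)w_0+x$. Since $x/(p^e-1)\in[0,1/p]^\delta$, we have $u\in(p^e-1)F$ once $p$ is large, independently of $e$. So $u$ is a minimal generator.

A decomposition (6) would give
$$x/p^a\in(1-p^{-a})F_0+\Lambda_b\subseteq F_0+\Lambda_b,\qquad \Lambda_b=\Lambda_{\mathbb R}\cap\big(M-(p^b-1)w_0\big).$$
The set $\Lambda_b$ is empty or a coset of $\Lambda$. So $F_0+\Lambda_b$ also misses a cube of side $\varepsilon$ modulo $\Lambda$.

The digits of $x$ in position $a-1$ determine a cube of side $1/p$ containing $x/p^a$ modulo $\Lambda$. Thus at least $(\varepsilon p-2)^\delta$ choices of these digits exclude (6) for this value of $a$. The choices for $a=1,\dots,e-1$ are independent, so $c_e\ge(\varepsilon p-2)^{\delta(e-1)}$. Hence $(\varepsilon p-2)^\delta\le\lambda\le p^\delta$ for large $p$, which proves (1).

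**Proof of (2).** Fix $p$, and write a minimal generator $u$ as in (7), with $k=p^e-1$. Faces of dimension less than $\delta$ account for $O(p^{e(\delta-1)})$ generators. So suppose $w\in F$ with $\dim F=\delta$.

Choose $a+b=e$ with $h\mid b$ and $a,b=e/2+O(1)$. Put $x=(p^e-1)(w-w_0)$. Since $F$ covers, we can write $x=p^a(f+y)$ with $f\in F_0$ and $y\in\Lambda$. If
$$p^af\in(p^a-1)F_0\qquad\text{and}\qquad y\in(p^b-1)F_0,$$
then (6) holds with $u''=(p^b-1)w_0+y$ and $u'=(p^a-1)w_0+p^af+\eta$.

If the first condition fails, then $x$ is within $O(1)$ of $p^a(\partial F_0+y)$, for one of $O(p^{b\delta})$ possible vectors $y$. Since $\eta$ is bounded, this accounts for $O(p^{e\delta-a})$ points $u$.

If the second condition fails, then $x\in\Lambda_{\mathbb R}$ is within $O(p^a)$ of $p^e\partial F_0$. This accounts for $O(p^{e\delta-b})$ points $u$.

Altogether $c_e=O(p^{e(\delta-1/2)})$, which proves (2).

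**Proof of (3).** Let $F$ be a bounded face of dimension $\delta$. Let $I=\{i:v_i=-1\text{ on }F\}$, and let $\tau$ be the cone generated by the $v_i$ with $i\in I$.

First, $\sigma\cap\mathbb R\tau=\tau$. Indeed, the relative interior of $\tau$ lies in $\operatorname{int}\sigma$. A segment from there to a point of $(\sigma\cap\mathbb R\tau)\setminus\tau$ would meet the relative boundary of $\tau$ inside $\operatorname{int}\sigma$. That functional would define a bounded face strictly containing $F$, which is impossible.

Consequently, restriction to $\mathbb R\tau$ maps $\sigma^\vee$ onto the dual cone of $\tau$, and interior onto interior. Points of $-F$ restrict to an interior point of that dual cone. So
$$Q=\{u\in\sigma^\vee:v_i(u)=1\text{ for all }i\in I\}$$
meets $\operatorname{int}\sigma^\vee$.

Since $\delta\ge1$, we can choose $j\notin I$. We claim that $v_j>1$ somewhere on $Q$. Otherwise linear programming duality gives a relation
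$$v_j+\sum_{k\notin I}\beta_kv_k=\sum_{i\in I}\alpha_iv_i,\qquad\beta_k\ge0,\quad\sum\alpha_i\le1.$$
This vector lies in $\sigma\cap\mathbb R\tau=\tau$, so we may take all $\alpha_i\ge0$. Doing so does not change $\sum\alpha_i$, which is the value of the vector on $-F$.

Every linear dependence is a positive combination of minimal dependences whose signs agree with its own [Ro]. By hypothesis, ours is then a combination, with weights $\mu_\ell>0$, of relations
$$\sum_{k\in J_\ell}v_k=\sum_{i\in I_\ell}v_i,\qquad J_\ell\cap I=\emptyset,\quad I_\ell\subseteq I.$$
Each $I_\ell$ has at least two elements, because $\sigma$ is pointed and the $v_i$ span distinct extremal rays. Hence $\sum\alpha_i\ge2\sum\mu_\ell$. Comparing coefficients of $v_j$ gives $\sum\mu_\ell\ge1$. This contradicts $\sum\alpha_i\le 1$ and proves the claim.

By convexity, there is $w\in Q\cap\operatorname{int}\sigma^\vee$ with $v_j(w)>1$. The point $-w$ lies in the affine span of $F$. Suppose $-w+y\in F$ for some $y\in\Lambda$. Then every integer $v_k(y)$ is at least $v_k(w)-1>-1$, so $y\in\sigma^\vee$. Since $F$ is bounded and $y$ is parallel to it, $y=0$. But $v_j(-w)<-1$, so $-w\notin F$. Therefore $F$ does not cover. ∎

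## 7. Proof of Theorem C

**A toric factor.** Let $R'$ be the section ring of $\mathcal O(1,2)$ on $\mathbb P^1\times\mathbb P^1$. Then
$$\omega^{(-k)}\cong\bigoplus_{j\ge0}H^0\big(\mathcal O(j+k,2j)\big),$$
and this module is generated by its piece $j=0$. The anticanonical fiber cone is thus a polynomial ring in two variables. Let $\overline T'_e$ be its piece of degree $p^e-1$. Division with remainder, as in [KSSZ, Example 2.2], gives
$$\dim\overline T'_e=p^e,\qquad\overline T'_a*\overline T'_b=\overline T'_{a+b}.\tag{8}$$
In particular, $R'$ has $\delta=1$ and $\operatorname{cx}_F=-\infty$, so case (2) of Theorem B occurs.

**The ring for $\nu=0$.** Grade
$$\mathcal S=\mathbb Z[x_0,x_1,w,y_0,y_1,y_2]/(y_0^4+y_1^4+y_2^4)$$
by $\mathbb Z\oplus\mathbb Z/3$, with
$$\deg x_0=(1,0),\quad\deg x_1=(1,1),\quad\deg w=(0,1),\quad\deg y_i=(-1,0).$$
The degree zero subring $\mathcal S_0$ is finitely generated and is graded by total degree. Let $\mathcal R$ be its completion at the ideal generated by the elements of positive total degree. Now reduce modulo a prime $p\ge5$, keeping the notation. The ring $\mathcal S$ is a geometrically normal and geometrically integral algebra, and hence so is its direct summand $\mathcal S_0$.

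Inverting any one of the degree zero elements $x_0y_iw^3$ or $x_1^3y_i^3$ produces homogeneous units of every degree. So $\operatorname{Spec}\mathcal S\to\operatorname{Spec}\mathcal S_0$ is a $\mathbb G_m\times\mu_3$-torsor away from their common zeros. In $\operatorname{Spec}\mathcal S$ these zeros form the codimension two set
$$\{y_0=y_1=y_2=0\}\cup\{x_0=x_1=0\}\cup\{x_1=w=0\}.$$
They also have codimension at least two in $\operatorname{Spec}\mathcal S_0$. Indeed, the map is surjective and a prime divisor is generically Cartier, so the preimage of a prime divisor contains a divisor.

It follows that the pieces $\mathcal S_\gamma$ are reflexive of rank one, that reflexive products correspond to addition of degrees, and that $\omega_{\mathcal S_0}=(\omega_{\mathcal S})_0$. By adjunction, $\omega_{\mathcal S}$ is free on a generator of degree
$$\kappa=(1,0)+(1,1)+(0,1)+(-3,0)-(-4,0)=(3,2).$$
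Hence $\omega_{\mathcal S_0}\cong\mathcal S_{-\kappa}$, and $T_e=\mathcal S_{(p^e-1)\kappa}$.

**Computing $c_e$.** Let $e\ge3$. The following monomials of $T_e$ vanish in the quotient (1):

- Monomials divisible by $w^3$ or by some $x_0y_i$. These lie in $\mathfrak mT_e$.
- Monomials not involving $x_0$. These are divisible by the $p^{e-2}$-th power of $x_1^{3(p^2-1)}\in T_2$, so they lie in $T_{e-2}*T_2$.

We may therefore work modulo $(y_0,y_1,y_2,w^3)$, which also kills $\mathfrak m$. The image of $T_e$ has a basis consisting of the monomials $x_0^ix_1^jw^k$ with
$$i+j=3(p^e-1),\qquad 0\le k\le2,\qquad j+k\equiv2(p^e-1)\pmod3.$$
There is one such monomial for each $j\in\{0,\dots,3(p^e-1)\}$.

A $*$-product of two such monomials of positive degree is nonzero exactly when the right factor does not involve $w$. So $c_e$ counts the $j$ for which there are no $a,b\ge1$ with $a+b=e$ and
$$j=j'+p^aj'',\quad 0\le j'\le3(p^a-1),\quad0\le j''\le3(p^b-1),\quad j''\equiv2(p^b-1)\pmod 3.\tag{9}$$
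For a fixed $b$ with $p^b\equiv1\pmod3$, the integers $j$ not of the form (9) are exactly
$$j=3p^a\ell-\epsilon,\qquad1\le\ell\le p^b-1,\quad\epsilon\in\{1,2\}.\tag{10}$$

Suppose $p\equiv1\pmod3$. Then (10) applies to every $b$, and the exceptions for $b=1$ are exceptions for all $b$. Thus $c_e=2(p-1)$ for all $e\ge3$.

Suppose $p\equiv2\pmod3$ and $e\ge4$. By (10) with $b=2$, we need only consider $j=3p^{e-2}\ell-\epsilon$ with $1\le\ell\le p^2-1$. Every such $j$ satisfies (9) with
$$b=3,\qquad j'=p^{e-3}-\epsilon,\qquad j''=3p\ell-1.$$
Thus $c_e=0$ for all $e\ge4$. This proves the theorem for $\nu=0$.

**General $\nu$.** Before completing, tensor $\mathcal S_0$ over $\mathbb Z$ with $\nu$ copies of $R'$, defined over $\mathbb Z$. The reductions modulo $p\ge5$ are again normal domains, and their anticanonical modules are the tensor products of those of the factors. So $T_e/\mathfrak mT_e$ is tensored with $(\overline T'_e)^{\otimes\nu}$. By (8), the subspace of products in (1) is tensored with the same space. Hence $c_e$ is multiplied by $p^{\nu e}$.

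For $e\ge4$, this gives $c_e=2(p-1)p^{\nu e}$ if $p\equiv1\pmod 3$, and $c_e=0$ if $p\equiv2\pmod3$. ∎
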